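\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)},leftmargin=*}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainproposition}{Proposition}
\renewcommand{\themainproposition}{\Alph{mainproposition}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\subjclass[2020]{32H50, 37F80, 32U35, 14R10}
\title[A polynomial automorphism with a dense stable manifold]
{A polynomial automorphism of $\C^3$ with a dense stable manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

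\begin{document}

\begin{abstract}
We give an explicit polynomial automorphism of $\C^3$ with a saddle fixed point whose stable manifold is dense in $\C^3$. Its Fatou set is empty, which is impossible in lower dimension. Almost every orbit tends to infinity at the maximal speed, and the Green function is discontinuous almost everywhere. In each dimension at least $4$, we obtain volume-preserving polynomial examples.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stable manifolds and Fatou sets of polynomial automorphisms}
Let $F$ be a holomorphic automorphism of $\C^N$. A fixed point $q$ of $F$ is a \emph{saddle} if $DF(q)$ has eigenvalues both inside and outside the unit circle, and none on it. Its \emph{stable manifold}
\[
W^s(q)=\{p\in\C^N\mid F^n(p)\to q \text{ as } n\to+\infty\}
\]
is then an immersed complex submanifold of positive codimension. The \emph{Fatou set} of $F$ is the largest open set on which the iterates $F^n$, $n\ge0$, are locally equicontinuous as maps to the one-point compactification of $\C^N$. In particular, an open set on which the orbits tend uniformly to infinity lies in the Fatou set, whatever their directions do.

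Peters, Vivas and Wold \cite{PVW08} proved that a generic volume-preserving holomorphic automorphism of $\C^N$, $N\ge2$, has a saddle with a dense stable manifold. They also observed that no polynomial automorphism of $\C^2$ has this property. This leaves the problem of deciding whether a \emph{polynomial} automorphism of higher dimension can have a dense stable manifold, or at least an empty Fatou set. We show that both occur, already in dimension $3$. Our two main results concern the map
\begin{equation}\label{eq:f}
f(x,y,w)=\Big(xy^{10}+20x+4w,\ \ xy^{10}-2x^{11}+20x+\tfrac12y+4w,\ \ x\Big).
\end{equation}

\begin{maintheorem}\label{thm:dense}
The map $f$ is a polynomial automorphism of $\C^3$, the origin is a saddle fixed point of $f$, and the following hold:
\begin{enumerate}
\item\label{d1} The stable manifold $W^s(0)$ is dense in $\C^3$.
\item\label{d2} The Fatou set of $f$ is empty.
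\item\label{d3} For each $p$ in a dense $G_\delta$ subset of $\C^3$, the first coordinates of the points $f^n(p)$, $n\ge0$, form a dense subset of $\C$.
\end{enumerate}
\end{maintheorem}

With respect to Lebesgue measure, the orbits behave in the opposite way. We have $\deg(f^n)=11^n$ for each $n$, and the \emph{Green function}
\[
G^+=\lim_{n\to\infty}11^{-n}\log^+\|f^n\|
\]
is plurisubharmonic on $\C^3$ (Lemma~\ref{lem:basic}). It is positive exactly at the points that escape at the maximal speed allowed by the degree.

\begin{maintheorem}\label{thm:green}
The Green function of $f$ is positive almost everywhere and vanishes on a dense $G_\delta$ set. It is continuous at $p$ if and only if $G^+(p)=0$. In particular, $G^+$ is discontinuous almost everywhere, and the support of the Green current $dd^cG^+$ is all of $\C^3$.
\end{maintheorem}

\subsection{Other dimensions}
Taking products with linear contractions, we obtain volume-preserving examples, as in \cite{PVW08}.

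\begin{corollary}\label{cor:dim}
There is a polynomial automorphism of $\C^N$ with empty Fatou set if and only if $N\ge3$. For each $N\ge4$, there is one that has Jacobian determinant $1$ and a saddle fixed point with a dense stable manifold.
\end{corollary}

Our results do not decide the following.

\begin{question}
Is there a polynomial automorphism of $\C^3$ with Jacobian determinant $1$ and empty Fatou set? Is there a polynomial automorphism of some $\C^N$ with a dense orbit?
\end{question}

\subsection{Results in the literature}
The closest earlier results are of three kinds.
\begin{enumerate}
\item For holomorphic automorphisms, Forn\ae ss and Sibony \cite{FS97} showed that a generic volume-preserving automorphism of $\C^N$, $N\ge2$, has a dense orbit. Arosio and L\'arusson \cite{AL19} extended this theorem, and that of \cite{PVW08}, to a large class of Stein manifolds. These proofs use Baire's theorem in an infinite-dimensional group, and do not produce explicit or polynomial maps.
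\item A polynomial automorphism of $\C^2$ is conjugate to an elementary map or to a composition of H\'enon maps \cite{FM89}. In the second case the escaping points form a non-empty open set, and the stable manifold of each saddle is dense in the boundary of this set \cite{BS91}.
\item In higher dimension, an open set of escaping orbits also exists for the regular automorphisms of Sibony \cite{Sib99}, whose Green functions are continuous, and for the weakly regular ones of Guedj and Sibony \cite{GS02}. Irregular families in $\C^3$, with several speeds of escape, are studied in \cite{CF99,DL18}.
\end{enumerate}
Two ideas used below have precedents for non-invertible maps of $\C^2$. Dinh, Dujardin and Sibony \cite{DDS05} showed how passages near indeterminacy points slow down an escaping orbit; in their setting infinity remains attracting. DeMarco \cite{DeM05} studied the iteration of pairs of homogeneous polynomials with a common factor, for which the preimages of the zeros of this factor carry the Green current. The leading part of $f$ is such a pair.

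\subsection{Description of the techniques}\label{ss:tech}
We write points of $\C^3$ as $(X,w)$, with $X=(x,y)\in\C^2$, and use the maximum norm. Then
\begin{equation}\label{eq:split}
f(X,w)=\big(H(X)+E(X,w),\,x\big),\qquad H(x,y)=x\cdot(y^{10},\,y^{10}-2x^{10}),
\end{equation}
where $E$ is linear and $\|E(X,w)\|\le25\|(X,w)\|$. The \emph{slope} of $X\neq0$ is $y/x\in\PP^1$. Outside the line $x=0$, the leading part $H$ acts on slopes by
\[
R(z)=1-\frac{2}{z^{10}}.
\]
The critical points of $R$ are $0$ and $\infty$, and $0\mapsto\infty\mapsto1\mapsto-1\mapsto-1$.

\begin{definition}
A point $z\in\PP^1$ is \emph{safe} if the closure of $\{R^j(z)\mid j\ge0\}$ contains neither $0$ nor $\infty$.
\end{definition}

For $p\in\C^3$ we write $p_n=f^n(p)=(X_n,w_n)=(x_n,y_n,w_n)$ and $S_n=\|X_n\|$, and we denote by $z_n$ the slope of $X_n$. The first step, in \S\ref{sec:typical}, uses the fact that $f$ expands volume.

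\begin{mainproposition}\label{prop:A}
Almost every $p\in\C^3$ has the following properties:
\begin{enumerate}
\item\label{A1} $S_n\to\infty$, and $|w_n|\le S_n$ for all large $n$.
\item\label{A2} The sequence $(z_n)$ has a safe accumulation point.
\item\label{A3} For each neighbourhood $U$ of $p$ and all large $n$, the set $f^n(U)$ contains the ball of centre $p_n$ and radius $S_n^{-5}$.
\end{enumerate}
\end{mainproposition}

These balls are small, but they leave enough room to follow a chosen orbit of $H$. To do so, we iterate pieces of surfaces of the following kind.

\begin{definition}
A \emph{plaque of radius $\rho$ over} $Y\in\C^2$ is a set
\[
\{(X,g(X))\mid \|X-Y\|\le\rho\}\subset\C^3,
\]
where $g$ is holomorphic near the closed bidisc $\|X-Y\|\le\rho$ and satisfies $|g|\le2\|Y\|$ on it.
\end{definition}

As the Julia set of $R$ is the whole sphere, we can steer the slope to $0$. This gives the next result, proved in \S\ref{sec:plaques}.

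\begin{mainproposition}\label{prop:B}
For each non-empty open set $U\subset\C^3$, there are $n\ge0$ and a real number $a\le-2$ such that $f^n(U)$ contains a plaque of radius $2$ over $(a,0)$.
\end{mainproposition}

The image of such a plaque crosses the plane $x=0$, where $H$ vanishes and the terms of lower degree take over. They are chosen so that the $y$-axis is invariant, is contracted by $f$, and is of saddle type in the transverse directions. Some points of the plaque can then travel back to the origin along this axis.

\begin{mainproposition}\label{prop:C}
For each real number $a\le-2$, every plaque of radius $2$ over $(a,0)$ meets $W^s(0)$.
\end{mainproposition}

Proposition~\ref{prop:C} is proved in \S\ref{sec:return}, followed by Theorem~\ref{thm:dense} and Corollary~\ref{cor:dim}. Theorem~\ref{thm:green} is proved in \S\ref{sec:green}. Throughout, $C$ denotes a positive constant that may change from line to line.

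\section{Typical orbits and the proof of Proposition~\ref{prop:A}}\label{sec:typical}

\subsection{Basic properties of the automorphism}
The map \eqref{eq:f} corresponds to the recurrence
\begin{equation}\label{eq:rec}
x_{n+1}=(y_n^{10}+20)x_n+4w_n,\qquad y_{n+1}=\tfrac12y_n+x_{n+1}-2x_n^{11},\qquad w_{n+1}=x_n.
\end{equation}

\begin{lemma}\label{lem:basic}
The following hold:
\begin{enumerate}
\item\label{b1} The map $f$ is a polynomial automorphism with Jacobian determinant $-2$, and $0$ is a saddle fixed point with eigenvalues $\frac12$ and $10\pm\sqrt{104}$.
\item\label{b2} For each $k\ge1$, the map $f^k$ has degree $11^k$, and its homogeneous part of this degree is $(H^k(X),0)$.
\item\label{b3} The limit $G^+$ exists and is plurisubharmonic. It satisfies $G^+\circ f=11\,G^+$ and $0\le G^+(p)\le\log^+\|p\|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{b1}: If $f(x,y,w)=(x',y',w')$, then
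\begin{equation}\label{eq:inv}
x=w',\qquad y=2(y'-x'+2x^{11}),\qquad w=\tfrac14\big(x'-(y^{10}+20)x\big).
\end{equation}
So $f$ has a polynomial inverse, and its Jacobian determinant is constant. The characteristic polynomial of $Df(0)$ is $(t-\frac12)(t^2-20t-4)$, which gives the determinant and the eigenvalues.

\ref{b2}: By \eqref{eq:split} and induction, $f^k-(H^k,0)$ has degree less than $11^k$. Moreover $H^k\ne0$, because $H(t,-t)=(t^{11},-t^{11})$.

\ref{b3}: We have $\log^+\|f(p)\|\le11\log^+\|p\|+\log28$ and $\log28<10$. Hence the non-negative plurisubharmonic functions $11^{-n}(\log^+\|f^n\|+1)$ decrease with $n$, and their limit has the stated properties.
\end{proof}

\subsection{The leading part and its action on slopes}
We use the chordal distance $d(z,z')=|z-z'|(1+|z|^2)^{-1/2}(1+|z'|^2)^{-1/2}$ on $\PP^1$, and put
\[
\Delta(z)=d(z,\{0,\infty\}).
\]
If $X=(x,y)$ has slope $z$, then $\min(|x|,|y|)\ge\Delta(z)\|X\|$. Since $\max(|u|,|u-2v|)\ge\max(|u|,|v|)$ for all $u,v\in\C$, we get
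\begin{equation}\label{eq:Hlow}
\|H(X)\|\ge|x|\,\|X\|^{10}\ge\Delta(z)\|X\|^{11}.
\end{equation}

\begin{lemma}\label{lem:R}
There are constants $C_0,\lambda,L>1$ such that the following hold:
\begin{enumerate}
\item\label{R1} For all $z\in\PP^1$ and $m\ge1$, there is $\zeta\in\PP^1$ with $R^m(\zeta)=0$ and $d(\zeta,z)\le C_0\lambda^{-m}$.
\item\label{R2} If $R^m(\zeta)=0$, then $\Delta(R^j(\zeta))\ge\frac12L^{-m}$ for $0\le j<m$.
\item\label{R3} Every sequence $(z_n)$ in $\PP^1$ with $d(z_{n+1},R(z_n))\to0$ has a safe accumulation point.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{R1}: Both critical points of $R$ are strictly preperiodic. The Julia set of such a map is $\PP^1$, and the map is expanding for an orbifold metric \cite[Corollary~16.5 and Theorem~19.6]{Mil06}. This means that there is a conformal metric on $\PP^1$, smooth and positive except for finitely many singularities of type $|t|^{1/\nu-1}|dt|$ with $\nu\ge2$, for which $R$ multiplies the lengths of paths by at least some $\lambda>1$. This metric has finite diameter and is bounded below by a positive multiple of the spherical metric. Join $R^m(z)$ to $0$ by a path whose length is bounded independently of $z$ and $m$, and lift it by the branched covering $R^m$ to a path starting at $z$. The lift has length at most $C\lambda^{-m}$, and we take its endpoint for $\zeta$.

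\ref{R2}: Let $L>1$ be a Lipschitz constant for $R$. The map $R^{m-j}$ sends $R^j(\zeta)$ to $0$ and sends $\{0,\infty\}$ into $\{\infty,1,-1\}$, which is at distance more than $\frac12$ from $0$.

\ref{R3}: The set of accumulation points is non-empty and compact, and $R$ maps it into itself. If it avoids $0$ and $\infty$, all its points are safe. Otherwise it contains the fixed point $-1$, which is safe.
\end{proof}

\subsection{Orbits of almost all points}

\begin{lemma}\label{lem:BC}
If $Z\subset\C^3$ is a measurable set of finite volume, then almost every forward orbit of $f$ visits $Z$ only finitely many times.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}\ref{b1}, we have $\vol(f^{-n}(Z))=4^{-n}\vol(Z)$. The Borel--Cantelli lemma gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Consider the set
\[
Z=\{(X,w)\mid \|X\|\ge3,\ |w|\le\|X\|,\ |x|<\|X\|^{-3}\}.
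\]
On $Z$ we have $\|X\|=|y|$, so its volume is $\pi^2$ times the integral of $|y|^{-4}$ over $\{|y|\ge3\}\subset\C$, which is finite. We apply Lemma~\ref{lem:BC} to $Z$ and to the balls of integer radius centred at $0$. For almost every $p$, we obtain $\|p_n\|\to\infty$ and $p_n\notin Z$ for all large $n$. Fix such a point $p$.

\ref{A1}: As $w_n=x_{n-1}$, the sequence $(S_n)$ is unbounded. So there is an $n$, later than all visits to $Z$, such that $S_n\ge\max(S_{n-1},3)$. Then $|w_n|\le S_n$, and therefore $|x_n|\ge S_n^{-3}$. By \eqref{eq:split} and \eqref{eq:Hlow},
\begin{equation}\label{eq:growth}
\|H(X_n)\|\ge S_n^7,\qquad\|X_{n+1}-H(X_n)\|\le25S_n,\qquad S_{n+1}\ge S_n^7-25S_n\ge S_n^6.
\end{equation}
In particular $S_{n+1}\ge\max(S_n,3)$. By induction, these estimates hold for all later $n$.

\ref{A2}: The first two inequalities of \eqref{eq:growth} give $d(z_{n+1},R(z_n))\to0$, so Lemma~\ref{lem:R}\ref{R3} applies.

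\ref{A3}: Let $n$ be large and let $\delta\le S_n^{-10}$. By \eqref{eq:inv}, moving $p_{n+1}$ by at most $\delta$ moves the three coordinates of its preimage by at most $\delta$, $CS_n^{10}\delta$ and $CS_n^{20}\delta$, respectively. So there is $n_0$ such that, for all $n\ge n_0$ and $\rho\le1$,
\[
f\big(B(p_n,\rho)\big)\supset B(p_{n+1},\rho S_n^{-21}).
\]
Choose $\rho_{n_0}\in(0,1]$ with $B(p_{n_0},\rho_{n_0})\subset f^{n_0}(U)$, and put $\rho_{n+1}=\rho_nS_n^{-21}$. Then $B(p_n,\rho_n)\subset f^n(U)$ for all $n\ge n_0$. For large $n$, \eqref{eq:growth} gives
\[
\rho_{n+1}S_{n+1}^5\ge\rho_nS_n^{9}\ge3\,\rho_nS_n^5.
\]
Hence $\rho_nS_n^5\to\infty$, which proves \ref{A3}.
\end{proof}

\section{Iteration of plaques and the proof of Proposition~\ref{prop:B}}\label{sec:plaques}

\subsection{The image of a plaque}

\begin{definition}
A point $Y=(x,y)\in\C^2$ with $\|Y\|\ge1$ is \emph{balanced} if $\min(|x|,|y|)\ge\|Y\|^{49/50}$.
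\end{definition}

This condition holds as soon as the slope $z$ of $Y$ satisfies $\Delta(z)\ge\|Y\|^{-1/50}$. By \eqref{eq:Hlow}, it implies that $\|H(Y)\|\ge\|Y\|^{10}$.

\begin{lemma}\label{lem:plaque}
There is $S_*\ge2$ with the following property. Let $Y$ be a balanced point with $S=\|Y\|\ge S_*$, and let $\Gamma$ be a plaque over $Y$ of radius $\rho\in[S^{-6},2]$. Then $f(\Gamma)$ contains a plaque of radius $2$ over $H(Y)$.
\end{lemma}

\begin{proof}
We have $\det DH=220\,x^{11}y^9$. So the matrix $M=DH(Y)$ satisfies $|\det M|\ge S^{98/5}$. Its entries are at most $CS^{10}$ in modulus, whence $\|M^{-1}\|\le S^{-19/2}$ if $S_*$ is large.

Let $g$ be the function defining $\Gamma$. For $\|X-Y\|\le\rho$ and $\|X'-H(Y)\|<3$, put
\[
T_{X'}(X)=X-M^{-1}\big(H(X)+E(X,g(X))-X'\big).
\]
Taylor's formula gives $\|H(X)-H(Y)-M(X-Y)\|\le CS^9\rho^2$, and we have $\|E(X,g(X))\|\le50S$. Using $S^{-6}\le\rho\le2$, we find
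\[
\|T_{X'}(X)-Y\|\le CS^{-19/2}(S^9\rho^2+S)\le CS^{-1/2}\rho.
\]
By the Cauchy estimates, $T_{X'}$ has Lipschitz constant at most $CS^{-1/2}$ on the bidisc $\|X-Y\|\le\rho/2$. If $S_*$ is large, it is therefore a contraction of this bidisc into itself, uniformly in $X'$. Its fixed point $\varphi(X')=(\varphi_1(X'),\varphi_2(X'))$ is the uniform limit of the points $T_{X'}^k(Y)$, so it depends holomorphically on $X'$. By construction,
\[
f\big(\varphi(X'),g(\varphi(X'))\big)=(X',\varphi_1(X')).
\]
Since $|\varphi_1|\le S+1\le2\|H(Y)\|$, the function $\varphi_1$ defines the required plaque.
\end{proof}

\subsection{Steering the slope to the critical point}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
Choose $p\in U$ that satisfies the conclusions of Proposition~\ref{prop:A}. We let $n$ tend to infinity along a subsequence on which $z_n$ converges to a safe point $z_*$, and write $S=S_n$. All assertions below are made for large $n$ in this subsequence.

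We first choose an orbit of $H$. Put $m=\lceil K\log S\rceil$, where the constant $K$ is so large that $C_0\lambda^{-m}\le S^{-7}$ and $11^{-m}\le S^{-7}$. By Lemma~\ref{lem:R}, there is $\zeta_0\in\PP^1$ such that the points $\zeta_j=R^j(\zeta_0)$ satisfy
\begin{equation}\label{eq:zeta}
d(\zeta_0,z_n)\le S^{-7},\qquad\zeta_m=0,\qquad\Delta(\zeta_j)\ge S^{-K'}\ \text{ for }0\le j<m,
\end{equation}
where $K'>0$ does not depend on $n$. As $z_*\ne\infty$, we have $|\zeta_0-z_n|\le CS^{-7}$. For $0\le\theta\le2\pi\cdot11^{-m}$, put
\[
Y_0=e^{i\theta}(x_n,\zeta_0x_n),\qquad Y_j=H^j(Y_0).
\]
Then $\|Y_0-X_n\|\le CS^{-6}$. Since $\zeta_j\neq\infty$ for $j<m$, the point $Y_j$ is non-zero and has slope $\zeta_j$ for each $j\le m$. Thus $Y_m=(a,0)$ with $a\neq0$. The number $a$ depends on $\theta$ through the factor $e^{i11^m\theta}$, so we can choose $\theta$ such that $a$ is real and negative.

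We now show by induction that $Y_0,\dots,Y_{m-1}$ are balanced. Fix $j_0$, independent of $n$, such that $10^{j_0}\ge100K'$. If $Y_0,\dots,Y_{j-1}$ are balanced, then
\[
\|Y_j\|\ge\|Y_0\|^{10^j}\ge(S/2)^{10^j}.
\]
For $j<j_0$, the number $\Delta(\zeta_j)$ converges to $\Delta(R^j(z_*))>0$ as $n\to\infty$, so it exceeds $\|Y_j\|^{-1/50}$. For $j_0\le j<m$, \eqref{eq:zeta} gives
\[
\|Y_j\|^{-1/50}\le(S/2)^{-2K'}\le S^{-K'}\le\Delta(\zeta_j).
\]
In both cases $Y_j$ is balanced. We also obtain $\|Y_j\|\ge S/2\ge S_*$ for all $j\le m$, and in particular $a\le-2$.

Finally, $|w_n|\le S\le2\|Y_0\|$, so the constant function $w_n$ defines a plaque of radius $\|Y_0\|^{-6}$ over $Y_0$. This plaque lies within distance $CS^{-6}$ of $p_n$, hence in $f^n(U)$, by Proposition~\ref{prop:A}\ref{A3}. Applying Lemma~\ref{lem:plaque} $m$ times, we find a plaque of radius $2$ over $(a,0)$ inside $f^{n+m}(U)$.
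\end{proof}

\section{The return to the origin and the proof of Theorem~\ref{thm:dense}}\label{sec:return}

\subsection{Orbits along the invariant axis}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
Let $g$ be the function defining the plaque, and put $A=-2a^{11}\ge2^{12}$. We consider the orbits of the points $(a,t,g(a,t))$, $|t|\le2$, and regard $x_n$ and $y_n$ as holomorphic functions of $t$. By \eqref{eq:rec},
\[
x_0=a,\qquad x_1=a(t^{10}+20)+4g(a,t),\qquad y_1=A+\tfrac12t+x_1,
\]
and $x_{n+1}=(y_n^{10}+20)x_n+4x_{n-1}$ for $n\ge1$. Define open sets
\[
D_0=\{|t|<2\},\qquad D_n=\{t\in D_{n-1}\mid|x_n(t)|<4^{-n}\}\quad(n\ge1).
\]
We prove the following assertion by induction on $n\ge1$:
\begin{equation}\label{eq:claim}
x_n\text{ has a zero in }D_{n-1},\text{ and }|x_n|>4^{-n}\text{ on }\partial D_{n-1}.
\end{equation}
Note that it implies that $D_n\ne\emptyset$, that $\overline{D_n}\subset D_{n-1}$, and that $|x_n|=4^{-n}$ on $\partial D_n$.

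On $\partial D_0$ we have $|at^{10}|=1024|a|$ and $|x_1-at^{10}|\le28|a|$. So \eqref{eq:claim} holds for $n=1$, by Rouch\'e's theorem.

Assume that it holds up to $n$. On $\overline{D_n}$ we have $|x_j|\le4^{-j}$ for $1\le j\le n$. The identity
\[
2^{n-1}y_n=y_1+\sum_{j=1}^{n-1}2^j(x_{j+1}-2x_j^{11})
\]
then yields
\begin{equation}\label{eq:y}
|2^{n-1}y_n-A|\le1+\tfrac14+\sum_{j\ge1}2^j(4^{-j-1}+2\cdot4^{-11j})<2\quad\text{on }\overline{D_n}.
\end{equation}
Hence $|\arg y_n|<\pi/20$, so $y_n^{10}$ has positive real part and
\[
|y_n^{10}+20|\ge\max(20,|y_n|^{10})\quad\text{on }\overline{D_n}.
\]
We compare the two terms of $x_{n+1}$ on $\partial D_n$. If $n=1$, then
\[
|(y_1^{10}+20)x_1|\ge\tfrac14(A-2)^{10}>4|a|+1=|4x_0|+1.
\]
If $n\ge2$, then $|(y_n^{10}+20)x_n|\ge20\cdot4^{-n}$, whereas $|4x_{n-1}|\le16\cdot4^{-n}$. In both cases the first term dominates and $|x_{n+1}|>4^{-n-1}$ on $\partial D_n$. As $x_n$ has a zero in $D_n$, so does $x_{n+1}$, by Rouch\'e's theorem. This completes the induction.

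The non-empty compact sets $\overline{D_n}$ are nested, so they have a common point $t$. For this value of $t$ we have $|x_n|\le4^{-n}$ and, by \eqref{eq:y}, $|y_n|\le2^{1-n}(A+2)$ for all $n\ge1$. As $w_n=x_{n-1}$, the orbit converges to $0$.
\end{proof}

\subsection{Consequences for the dynamics}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The first assertions are in Lemma~\ref{lem:basic}\ref{b1}.

\ref{d1}: By Propositions~\ref{prop:B} and~\ref{prop:C}, each non-empty open set $U$ has an iterate that meets $W^s(0)$. Hence $U$ meets $W^s(0)$.

\ref{d2}: Each non-empty open set contains a point whose orbit tends to $0$, by \ref{d1}, and a point whose orbit tends to infinity, by Proposition~\ref{prop:A}. So the iterates are equicontinuous at no point.

\ref{d3}: The unstable manifold $W^u(0)$ is the image of an entire curve tangent to the unstable eigenvector of $Df(0)$. This vector has a non-zero first coordinate, because the only eigenvectors with $x=0$ lie on the $y$-axis and have eigenvalue $\frac12$. A non-constant entire function has dense image, so the first projection of $W^u(0)$ is dense in $\C$.

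Let $V$ be an open set that meets $W^u(0)$. By \ref{d1}, each non-empty open set $U$ contains a disc that crosses $W^s(0)$ transversally. The inclination lemma \cite[Chapter~2, \S7]{PdM82} says that the iterates of such a disc accumulate on all of $W^u(0)$. Thus the open set $\bigcup_{n\ge0}f^{-n}(V)$ is dense. Letting $V$ run through the members of a countable basis that meet $W^u(0)$, we get a dense $G_\delta$ set of points whose orbit closure contains $W^u(0)$. These points satisfy \ref{d3}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
The case $N=3$ is Theorem~\ref{thm:dense}. For $N\ge4$, choose $c\in\C$ with $c^{N-3}=-\frac12$, and consider the automorphism $(p,u)\mapsto(f(p),cu)$ of $\C^3\times\C^{N-3}$. It has Jacobian determinant $1$, and the origin is a saddle with dense stable manifold $W^s(0)\times\C^{N-3}$. Almost every orbit tends to infinity, so the Fatou set is empty.

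Now let $F$ be a polynomial automorphism of $\C^N$ with $N\le2$. By \cite{FM89}, either $F$ is conjugate to a composition of H\'enon maps, and its iterates tend uniformly to infinity on some open set, or the degrees of its iterates are bounded. In the latter case, the components of the iterates span a finite-dimensional space of polynomials. A basis of this space gives a closed embedding $\iota\colon\C^N\to\C^k$, whose image spans $\C^k$, and a matrix $M$ such that $\iota\circ F=M\circ\iota$. If $(M^n)_{n\ge0}$ is bounded, the Fatou set is $\C^N$, by Montel's theorem. Otherwise, the Jordan form shows that $\|M^nv\|\to\infty$ locally uniformly for $v$ outside some linear hyperplane. The preimage under $\iota$ of the complement of this hyperplane is a non-empty open subset of the Fatou set.
\end{proof}

\section{The Green function and the proof of Theorem~\ref{thm:green}}\label{sec:green}

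\subsection{The zeros of the Green function near a safe slope}
We use the following classical estimate \cite[Theorem~4.4.5]{Hor90}. There is a constant $C$ such that every plurisubharmonic function $\psi$ on the Euclidean unit ball $\mathbb B\subset\C^2$ with $\psi(0)=0$ and $\psi<1$ satisfies
\begin{equation}\label{eq:hor}
\int_{\frac12\mathbb B}e^{-\psi}\le C.
\end{equation}

\begin{lemma}\label{lem:finite}
Each safe point $z_*$ has an open neighbourhood $V\subset\PP^1$ such that the set
\[
Z_V=\{(X,w)\mid X\neq0\text{ has slope in }V,\ |w|\le\|X\|,\ G^+(X,w)=0\}
\]
has finite volume.
\end{lemma}

\begin{proof}
Put $\eta=\inf_{j\ge0}\Delta(R^j(z_*))\in(0,1)$ and $v=(1,z_*)$. Fix $k\ge1$ such that
\begin{equation}\label{eq:k}
11^{-k}(1+\log3-\log\eta)<\tfrac17.
\end{equation}
By \eqref{eq:Hlow}, the number $b=\|H^k(v)\|$ is positive. Fix $\delta\in(0,1)$ such that $\|H^k(X)\|\le2b$ whenever $\|X-v\|\le5\delta$. For $s\in\C^*$, define
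\[
P_s=\{(X,w)\mid\|X-sv\|\le\delta|s|,\ |w|\le2\|sv\|\}.
\]
We will show that, for all sufficiently large $|s|$,
\begin{equation}\label{eq:Ps}
\vol\big(P_s\cap\{G^+=0\}\big)\le C|s|^{-1}.
\end{equation}
Fix $w$ with $|w|\le2\|sv\|$. The estimates below are uniform in $w$.

We first find a point where $G^+$ is large. The points $Y_j=H^j(sv)$ have slopes $R^j(z_*)$ and satisfy $\|Y_{j+1}\|\ge\eta\|Y_j\|^{11}$. For large $|s|$, they tend to infinity and are all balanced and of norm at least $S_*$. Let $\Gamma_0$ be the plaque of radius $1$ over $Y_0$ defined by the constant function $w$. Lemma~\ref{lem:plaque} gives plaques $\Gamma_j$ of radius $2$ over $Y_j$, $j\ge1$, with $\Gamma_j\subset f(\Gamma_{j-1})$. The compact sets $f^{-j}(\Gamma_j)$ are nested, so they have a common point $(Q,w)$. It satisfies $\|Q-sv\|\le1$ and $\|f^j(Q,w)\|\ge\|Y_j\|-2$ for all $j$. Consequently,
\begin{equation}\label{eq:lower}
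G^+(Q,w)\ge11^{-k}\log\|Y_k\|+\sum_{j>k}11^{-j}\log\eta\ge\log|s|+11^{-k}(\log b+\log\eta).
\end{equation}

We next bound $G^+$ from above. If $\|X-sv\|\le5\delta|s|$ and $|s|$ is large, Lemma~\ref{lem:basic}\ref{b2} gives $\|f^k(X,w)\|\le3b|s|^{11^k}$. By Lemma~\ref{lem:basic}\ref{b3},
\begin{equation}\label{eq:upper}
G^+(X,w)\le\log|s|+11^{-k}(\log b+\log3+1).
\end{equation}

By \eqref{eq:k}, \eqref{eq:lower} and \eqref{eq:upper}, the plurisubharmonic function
\[
\psi(X)=7\big(G^+(X,w)-G^+(Q,w)\big)
\]
vanishes at $Q$ and is less than $1$ on the Euclidean ball of centre $Q$ and radius $4\delta|s|$. The concentric ball of half this radius contains the bidisc $\|X-sv\|\le\delta|s|$. After rescaling, \eqref{eq:hor} shows that the integral of $e^{-\psi}$ over this bidisc is at most $C|s|^4$. Where $G^+(X,w)=0$, we have $e^{-\psi}\ge|s|^7/C$, by \eqref{eq:lower}. So the zeros of $G^+(\cdot,w)$ in the bidisc form a set of volume at most $C|s|^{-3}$. Integration over $w$ gives \eqref{eq:Ps}.

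Finally, let $V=\{z\in\C\mid|z-z_*|<\delta/4\}$. The set of points $(X,w)$ with slope in $V$, $|w|\le\|X\|$ and $1\le|x|\le2$ is covered by finitely many sets $P_{s_1},\dots,P_{s_r}$: it suffices to take the $s_i$ sufficiently dense in the annulus $1\le|s|\le2$. By homogeneity, $Z_V$ is covered by a bounded set and by the sets $P_{2^ls_i}$ with $l$ large. Summing \eqref{eq:Ps} over these sets proves the lemma.
\end{proof}

\subsection{Positivity and discontinuity}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
The set of safe points is covered by countably many of the open sets $V$ of Lemma~\ref{lem:finite}. By Lemma~\ref{lem:BC}, the orbit of almost every $p$ visits each of the corresponding sets $Z_V$ only finitely many times. We may also assume that $p$ satisfies Proposition~\ref{prop:A}. Then, for one of these sets $V$, there are infinitely many $n$ such that $z_n\in V$ and $|w_n|\le S_n$. For some such $n$ we have $p_n\notin Z_V$, so $11^nG^+(p)=G^+(p_n)>0$. Thus $G^+$ is positive almost everywhere.

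Since $G^+$ is non-negative and upper semicontinuous, its zeros form a $G_\delta$ set, and it is continuous at each of them. This set contains $W^s(0)$, so it is dense by Theorem~\ref{thm:dense}. Hence $G^+$ is discontinuous wherever it is positive. In particular, it is pluriharmonic on no non-empty open set, which means that $dd^cG^+$ has full support.
\end{proof}

\end{document}
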